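\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short disproof of the Aharoni--Korman conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aharoni and Korman conjectured in 1992 that a poset without infinite antichains can be partitioned into antichains which all meet a single chain.
Hollom refuted this in 2024 with a countable counterexample.
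We give a different countable counterexample with a shorter, self-contained proof.
The order is defined by one inequality, and the main lemma of Hollom's argument is replaced by one application of the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}

Every finite poset can be partitioned into antichains which all meet one chain: group the points according to the length of the longest chain ending at them.
In 1992, Aharoni and Korman \cite{AK} proposed that the same conclusion holds for infinite posets, provided that all antichains are finite.
Their conjecture, also known as the fishbone conjecture, reads in full as follows.

\begin{conjecture}[{\cite[Conjecture 4.1]{AK}}]\label{conj:ak}
Let $P$ be a poset whose antichains are all finite, and let $k\geq 1$ be an integer.
Then one can choose chains $C_1,\dots,C_k$ and partition $P$ into antichains in such a way that every part $A$ meets $\min(|A|,k)$ of the chains.
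\end{conjecture}

The problem stood for over thirty years, until Hollom \cite{Hol} showed that the conjecture fails already for $k=1$.
The purpose of this note is to give a simpler proof of his theorem.

\begin{theorem}[Hollom \cite{Hol}]\label{thm:main}
Conjecture~\ref{conj:ak} fails, with $k=1$, for some countable poset.
\end{theorem}

Our proof follows Hollom's overall plan.
The poset is a descending sequence of levels, and a partition into antichains meeting a chain $C$ is viewed as a colouring by the points of $C$.
One finds a level which $C$ meets in a finite set, shows that a suitable chain in this level cannot take colours from the level below, and then counts to see that the level above has too few colours to offer.
This plan is due to Hollom, as are the ideas of relating consecutive levels by an ``either--or'' condition and of using up the colours of the lower level on a ray inside it.

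Most of the work in \cite{Hol} lies in the middle step.
There the levels are copies of the grid $\omega\times\omega$, and the argument splits according to whether $C$ has finitely or infinitely many points in the lower level.
In the infinite case, strong maximality is used to show that $C$ skips no antidiagonal, and an exchange of chains across unit squares then shows that the colouring is constant on antidiagonals within a growing sequence of rectangles.

We order the levels differently, so that none of this is needed.
Any chain in one of our levels can be pushed sideways into a single column without losing a point.
The pushed copy must use up the colours of the original by the pigeonhole principle, whether the chain is finite or infinite.
The new order also has a uniform definition, from which transitivity follows in one line.

\subsection{Terminology and notation}

A \emph{chain} is a set of pairwise comparable points of a poset, and an \emph{antichain} is a set of pairwise incomparable points.
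A poset is \emph{FAC} (it satisfies the finite antichain condition) if each of its antichains is finite, and its \emph{width} is the supremum of their sizes.
We borrow the following term from \cite{Hol}.

\begin{definition}
A chain $C$ in a poset $P$ is a \emph{spine} if $P$ can be partitioned into antichains, each containing a point of $C$.
\end{definition}

The case $k=1$ of Conjecture~\ref{conj:ak} thus asserts that every FAC poset has a spine.

\subsection{Known results}

Conjecture~\ref{conj:ak} arose as the dual of an infinite version of the Greene--Kleitman theorem \cite{GK} proved in \cite{AK}.
Spines are known to exist in several classes of FAC posets.
Aharoni and Korman \cite{AK} found them in posets of width two, and Duffus and Goddard \cite{DG} in FAC posets with no infinite intervals and in products of a chain with a finite poset.
Zaguia \cite{Zag} treated $N$-free FAC posets, and posets in which each point is incomparable with only finitely many others.

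More recently, Hollom \cite{HolStructure} proved that a countable FAC poset has a spine unless it has a saturated chain which, possibly after reversal, is a sum of infinite co-well-founded chains indexed by $\omega$.
Thus an infinite sequence of infinite layers, as in his example and ours, cannot be avoided.

On the negative side, the construction in \cite{Hol} is the only earlier counterexample that we know of, and it has been checked in Lean by Mehta \cite{Meh}.
Related conjectures on strongly maximal matchings and strongly minimal covers were refuted by Hollom and Randall Shaw \cite{HRS}.
None of these results is used in our proof.

\section{Proof of main result}

We begin with the construction.

\begin{example}\label{ex:poset}
Let $P$ be the set of triples $(n,x,y)$ such that
\[
n,\ x\text{ and }ny\text{ are positive integers},\qquad n\leq x\leq y.
\]
We call $n$ the \emph{level}, $x$ the \emph{column} and $y$ the \emph{height} of the point, and write $L_n$ for the set of points of level $n$.
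Note that the heights in $L_n$ are multiples of $1/n$.

For $p=(n,x,y)$ and $q=(m,u,v)$, let $\delta(p,q)\in\{0,1,2\}$ count how many of the two inequalities
\begin{equation}\label{eq:tests}
x\leq u,\qquad y<v
\end{equation}
are false, and define
\[
p<q \quad\Longleftrightarrow\quad \delta(p,q)\leq n-m.
\]
In other words, $p<q$ requires both inequalities \eqref{eq:tests} if $n=m$, requires at least one of them if $n=m+1$, always holds if $n\geq m+2$, and never holds if $n<m$.

This relation is irreflexive because $\delta(p,p)=1$.
Each of the two relations in \eqref{eq:tests} is transitive, so $\delta(p,r)\leq\delta(p,q)+\delta(q,r)$, and hence $<$ is transitive.
Therefore $P$ is a countable poset.
\end{example}

Theorem~\ref{thm:main} is a consequence of the next statement.

\begin{proposition}\label{prop:main}
The poset $P$ is FAC and has no spine.
\end{proposition}

We first record what we need from the definition.

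\begin{observation}\label{obs:basic}
The following hold for every $n\geq 1$ and $h\geq 0$.
\begin{enumerate}
\item\label{it:levels} Points whose levels differ by at least two are comparable, and any point lying between two points of $L_n$ belongs to $L_n$.
\item\label{it:finite} Only finitely many points of $L_n$ have height at most $h$.
\item\label{it:chains} Along a chain in $L_n$, heights strictly increase and columns weakly increase. In particular, such a chain has at most $nh$ points of height at most $h$.
\end{enumerate}
\end{observation}

\begin{lemma}\label{lem:fac}
Every antichain of $P$ is finite.
\end{lemma}

\begin{proof}
An antichain meets at most two levels, so it suffices to consider a non-empty antichain $A\subseteq L_n$.
Choose $(n,x,y)\in A$ with $x$ least.
Every point of $L_n$ with column at least $x$ and height greater than $y$ lies above $(n,x,y)$.
So all points of $A$ have height at most $y$, and $A$ is finite by Observation~\ref{obs:basic}\ref{it:finite}.
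\end{proof}

Now let $C$ be any chain in $P$, and write $C_n=C\cap L_n$.

\begin{lemma}\label{lem:finite-level}
The set $C_n$ is finite for some $n\geq 2$.
\end{lemma}

\begin{proof}
Suppose not.
For each $n\geq 2$, choose a point $(n,x_n,y_n)\in C_n$ with $x_n$ least.
Being infinite, $C_{n+1}$ contains a point $(n+1,u,v)$ with $v\geq y_n$.
This point lies below $(n,x_n,y_n)$, which forces $u\leq x_n$, and so $x_{n+1}\leq x_n$.
Hence $n\leq x_n\leq x_2$ for all $n\geq 2$, which is absurd.
\end{proof}

Fix such an $n$, and suppose that $C$ is a spine.
Take a partition of $P$ into antichains witnessing this, and let the \emph{colour} of $p\in P$ be the unique point of $C$ in the same part as $p$.
We use only two properties of this colouring: the points of any chain have distinct colours, and no point is strictly above or strictly below its own colour.

\begin{lemma}\label{lem:blocked}
There is an integer $x\geq n$ such that no point in column $x$ of $L_n$ has its colour in $C_{n+1}$.
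\end{lemma}

\begin{proof}
If $C_{n+1}$ is empty, any $x\geq n$ will do.
Otherwise, by Observation~\ref{obs:basic}\ref{it:chains}, we can list $C_{n+1}$ as a finite or infinite sequence $c_0<c_1<\cdots$.
Let $x$ be the column of $c_0$, and let $d_i$ be the point of $L_{n+1}$ in column $x$ with the same height as $c_i$.
Then $c_0=d_0<d_1<\cdots$.

Fix $c_k\in C_{n+1}$.
Any point $c\in C\setminus\{c_0,\dots,c_k\}$ satisfies $c<c_0$ or $c>c_k$.
In the first case, $c$ is below all of $d_0,\dots,d_k$.
In the second case it is above all of them: for $i\leq k$, neither the column nor the height of $d_i$ exceeds that of $c_k$, so $\delta(d_i,c)\leq\delta(c_k,c)$.
Thus the $k+1$ distinct colours of $d_0,\dots,d_k$ all belong to $\{c_0,\dots,c_k\}$, and so one of them is $c_k$.

Every point in column $x$ of $L_n$ is above every $d_i$, because the first inequality in \eqref{eq:tests} holds.
Such a point therefore cannot have colour $c_k$, for any $k$.
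\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
In view of Lemma~\ref{lem:fac}, it remains to contradict the assumption that $C$ is a spine.
Take $x$ from Lemma~\ref{lem:blocked}, let $t$ be a positive integer, and consider the chain
\[
F=\{(n,x,x+j/n) : j=1,\dots,nt\}.
\]
By Observation~\ref{obs:basic}\ref{it:levels} and Lemma~\ref{lem:blocked}, its $nt$ distinct colours lie in $C_n\cup C_{n-1}$.
A point of $C_{n-1}$ with height greater than $x+t$ is above all of $F$, so it is not one of these colours.
By Observation~\ref{obs:basic}\ref{it:chains}, at most $(n-1)(x+t)$ points of $C_{n-1}$ remain.
Hence
\[
nt\leq |C_n|+(n-1)(x+t),
\]
that is, $t\leq |C_n|+(n-1)x$.
As $C_n$ is finite, this is false for large $t$.
\end{proof}

\section{Concluding remarks and open problems}

The proof gives slightly more than was claimed.
Say that a chain $D$ can be \emph{matched into} a chain $C$ if there is an injection $f\colon D\to C$ such that each $d\in D$ is equal to or incomparable with $f(d)$.
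Every chain can be matched into a spine, by sending each point to its colour.
In our argument, $n$, $x$ and the points $d_i$ depend only on $C$, and we only examined colours on the chain $D$ formed by the points $d_i$ (if any) and column $x$ of $L_n$.
So for every chain $C$ in $P$, there is a single chain $D$ which cannot be matched into $C$.

This also shows where the change of poset matters.
Consider a staircase along the diagonal of the grid $\omega\times\omega$.
About $2k$ of its points fail to lie above $(k,0)$, so the ray $(0,0),(1,0),(2,0),\dots$ can be matched into the staircase with many colours left over.
In that setting the pigeonhole argument of Lemma~\ref{lem:blocked} is unavailable, which is why \cite{Hol} has to determine the colouring on whole rectangles.

Finally, the points of $L_n$ of any one height form an antichain, so $P$ has infinite width, as does Hollom's example.
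Our construction therefore does not settle the following question of his.

\begin{question}[Hollom \cite{Hol}]
Does every poset of finite width have a spine?
\end{question}

A natural first step would be to decide whether every poset of finite width has a chain into which all other chains can be matched.

\end{document}
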